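\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}
\def\pr{\noindent{\it Proof. }}
\def\bs{\hfill$\square$\vskip 0.2cm}

\begin{document}

\title{On the polynomial moment problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this note is the polynomial moment problem:
{\it given $P\in\C[z]$ and complex numbers $a\neq b$, find all $q\in\C[z]$ with}
\begin{equation}\label{1}
\int_a^b P^i(z)q(z)\,dz=0,\qquad i=0,1,2,\dots
\end{equation}
It comes from the center problem for the Abel equation \cite{bfy}.
We write $Q$ for a primitive of $q$ and put $n=\deg P$.

A change of variable shows that \eqref{1} follows from the composition
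condition
\begin{equation}\label{2}
P,Q\in\C[W]\quad\text{for some polynomial $W$ with } W(a)=W(b).
\end{equation}
For constant $P$ the converse is trivial (take $W=Q$), so we assume $n\ge1$.
The converse also holds if $a,b$ are not critical points of $P$ \cite{c}, and if $P$ is
indecomposable \cite{pa2}. It fails for $P=T_6$, $Q=T_2+T_3$,
$b=-a=\sqrt3/2$, where $T_k$ are the Chebyshev polynomials \cite{pa1}.

Pakovich's paper \cite{pp} has two principal results, a criterion and the
classification to which it leads.
\begin{itemize}
\item[(A)] (\cite[Theorem 2.1]{pp}.) {\it Condition \eqref{1} is equivalent to a
system of linear relations with coefficients $0,\pm1$ between the
branches of $Q(P^{-1})$. The system is read off from a plane tree, the cactus of $P$.}
\item[(B)] (\cite[Theorem 6.1]{pp}.) {\it For $n<10$ every non-zero solution
satisfies \eqref{2}, unless, up to linear changes, $P=T_6$, $b=-a=\sqrt3/2$ and
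$Q\in\C[T_2]+\C[T_3]$.}
\end{itemize}
The following statement appears in \cite{pp} as a conjecture. It was
proved later by Pakovich and Muzychuk \cite{pm}.
\begin{itemize}
\item[(C)] {\it In every degree, the primitive of a non-zero solution is a sum of
polynomials satisfying \eqref{2}.}
\end{itemize}

In \cite{pp}, (A) is derived from the boundary behavior of Cauchy type
integrals. The proof of (B) uses (A), a topological ``monodromy lemma'', a
case analysis of paths in cacti, the Riemann existence theorem, and the
separate paper \cite{pa3} on Chebyshev polynomials. The proof of (C) in
\cite{pm} keeps the cactus and the monodromy lemma, and adds a classification of
invariant subspaces based on the theory of Schur rings.

We give short, self-contained proofs of all three statements. The tools are
partial fractions, basic Galois theory, the Riemann surface of an algebraic
function, and Fermat's little theorem. The original proof of (A) is not long,
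and the gain there is that the jump of a logarithm replaces the theory of Cauchy
type integrals. The larger gain is in (B) and (C). Their proofs below use no cacti, no
monodromy lemma and no quoted classification, and (B) follows from (C) in a few lines.

Several ideas are borrowed. Reading linear relations on Puiseux coefficients,
and conjugating the roots of unity in them, comes from \cite{pp}.
The passage from a rational invariant subspace to right factors of $P$ is the
strategy of \cite{pm}; see also \cite{gp}. Formula \eqref{log} is ordinary
integration of a rational function, and M\"uger and Tuset \cite{mt} used it for
$q=1$. Separating logarithms from algebraic terms goes back to Liouville.
The statement of Lemma \ref{split} is a case of Muzychuk's theorem on rational
Schur rings \cite{mu}, and taking $p$-th powers modulo $p$ is the
method of Schur and Wielandt \cite[Chapter IV]{wi}. The simplification comes from
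three steps: a criterion that needs no tree (Proposition \ref{crit}), a short
splitting proof of Lemma \ref{split}, and a projection argument that replaces the
monodromy lemma (in the proof of Theorem \ref{main}).

The second section contains the criterion, including (A). The third proves
the lemma on permutation groups. We obtain (C) in the fourth section and (B) in the
fifth. Subsection \ref{cacti} is not used in the later sections.

\section{Criterion for the vanishing of the moments}

\subsection{The generating function}

Near infinity $w=P(z)^{1/n}$ is a coordinate, so $z=\zeta(w)$, where $\zeta$ has a
simple pole at $\infty$. Put
$$t=w^n,\qquad \eps=e^{2\pi\sqrt{-1}/n},\qquad z_j=\zeta(\eps^jw),\quad j\in\Z_n=\Z/n\Z.$$
The $z_j$ are the $n$ roots of $P(z)-t$, and they generate a Galois extension $F$
of $\C(t)$. Its Galois group $G$ acts on $\Z_n$ by $g(z_j)=z_{g(j)}$. The
substitution $w\mapsto\eps w$ shows that $G$ contains the translation
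$j\mapsto j+1$.

Condition \eqref{1} says that
$$H(t)=\int_a^b\frac{q(z)\,dz}{P(z)-t}=-\sum_{i\ge0}t^{-i-1}\int_a^bP^iq\,dz$$
vanishes for large $t$. The quotient of $q(z)$ on division by $P(z)-t$ is a
polynomial in $z$ and $t$. Hence partial fractions give
\begin{equation}\label{log}
H(t)=r(t)+\sum_j y_j\Lambda(z_j),
\end{equation}
where $r$ is a polynomial and
$$y_j=\frac{q(z_j)}{P'(z_j)}=\frac{d}{dt}Q(z_j),\qquad
\Lambda(x)=\int_a^b\frac{dz}{z-x}=\log\frac{x-b}{x-a},\qquad\Lambda(\infty)=0.$$

\subsection{Criterion}

Let $X$ be the compact Riemann surface with function field $F$. For $\xi\in X$ put
$$v_j(\xi)={\rm ord}_\xi\,\frac{z_j-b}{z_j-a},$$
and let
$$N=\Big\{x\in\C^n:\ \sum_jv_j(\xi)x_j=0\ \text{ for all }\xi\in X\Big\}.$$
The space $N$ is defined by equations with integer coefficients. It is stable
under $G$, because $G$ acts on $X$ and $v_{g(j)}(g\xi)=v_j(\xi)$.

\begin{proposition}\label{crit}
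Condition \eqref{1} holds if and only if the vector function $y=(y_j)$ takes its
values in $N$.
\end{proposition}

\pr Suppose that $H=0$. Continue the identity $r+\sum y_j\Lambda(z_j)=0$ on $X$
to a point near $\xi$, and then once around $\xi$. The functions $r$ and $y_j$ are
single-valued on $X$, while $\Lambda(z_j)$ gains $2\pi\sqrt{-1}\,v_j(\xi)$.
Hence $\sum v_j(\xi)y_j=0$.

Conversely, let $x\in N$ be an integer vector. The function
$\prod_j\big((z_j-b)/(z_j-a)\big)^{x_j}$ has no zeros or poles on $X$, so it is
constant. Its logarithm $\sum x_j\Lambda(z_j)$ tends to $0$ as $w\to\infty$ and
therefore vanishes. By linearity $\sum x_j\Lambda(z_j)=0$ for every $x\in N$.
So if $y$ takes its values in $N$, then $H=r$ is a polynomial. Since
$H(\infty)=0$, we get $H=0$. \bs

\subsection{Cacti}\label{cacti}

We recall the setting of \cite{pp}. Let $c_1,\dots,c_\kappa$ be the distinct numbers
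among $P(a)$, $P(b)$ and the finite critical values of $P$. Join another point $c$ to
them by smooth simple arcs $\gamma_1,\dots,\gamma_\kappa$ meeting only at $c$,
and let $S$ be the union of these arcs. The {\it extended cactus} is the graph $P^{-1}(S)$.
It is a tree, since a deformation retraction of $\C$ onto $S$ lifts through $P$.
Continue the $z_j$ along a common path to a simply connected neighborhood $U$ of
$S\setminus\{c_1,\dots,c_\kappa\}$ containing no $c_s$. The edges of the cactus
are then the arcs $z_j(\gamma_s)$.

Let $\Gamma$ be the path from $a$ to $b$ in the cactus. Put $f_{s,j}=1$ if $\Gamma$
traverses $z_j(\gamma_s)$ away from $z_j(c)$, put $f_{s,j}=-1$ if it traverses this edge
towards $z_j(c)$, and put $f_{s,j}=0$ otherwise. Let
$$\varphi_s=\sum_jf_{s,j}Q(z_j).$$

\begin{theorem}\label{cactus}
Normalize $Q$ by $Q(a)=0$. Then \eqref{1} holds if and only if
$\varphi_s=0$ in $U$ for $s=1,\dots,\kappa$.
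\end{theorem}

\pr Sufficiency follows from
$\int_\Gamma P^iq\,dz=\sum_s\int_{\gamma_s}t^i\,d\varphi_s$.

Assume \eqref{1}; in particular $Q(b)=Q(a)=0$. The logarithm $\Lambda$ extends
holomorphically to the complement of $\Gamma$, and it jumps by $2\pi\sqrt{-1}$
across $\Gamma$. The right side of \eqref{log} is symmetric in the $z_j$, so it
extends holomorphically to the connected set $\C\setminus S$, and it vanishes there.
Its jump across $\gamma_s$ is $2\pi\sqrt{-1}\sum_j f_{s,j}y_j$. Hence
$\varphi_s'=0$. Finally, $\varphi_s\to0$ as $t\to c_s$ along $\gamma_s$, because
$\Gamma$ enters and leaves each of its interior vertices once, and $Q$ vanishes at
its ends. \bs

Proposition \ref{crit} also shows that only the ends of $\Gamma$ matter. Let $Q_a$ be the
mean of the functions $Q(z_j)$ over those $j$ for which $z_j\to a$ as $t\to P(a)$ along $S$.
Define $Q_b$ in the same way. The necessity of the following condition was
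proved in \cite{pa2,pry,pp}.

\begin{corollary}
Let $Q(a)=0$. If $P(a)=P(b)$, then \eqref{1} is equivalent to $Q_a=Q_b$. If
$P(a)\ne P(b)$, it is equivalent to $Q_a=Q_b=0$.
\end{corollary}

\pr All $v_j(\xi)$ vanish unless $\xi$ lies over $P(a)$ or $P(b)$. Points over the
same value give $G$-conjugate relations $\sum v_j(\xi)y_j=0$, so it is enough to
use the points reached along $S$. If $z_j(\xi)=a$, then
${\rm ord}_\xi(z_j-a)={\rm ord}_\xi(t-P(a))/d_a$, where $d_a$ is the multiplicity
of $P$ at $a$, and there are $d_a$ such indices $j$. The same holds for $b$. So
\eqref{1} means that $Q_a-Q_b$ is constant in the first case, and that $Q_a$ and $Q_b$
are constant in the second. These constants are $Q(a)-Q(b)$, respectively $Q(a)$ and
$Q(b)$, and they vanish under \eqref{1}. \bs

\section{Lemma about groups containing a full cycle}

Call a function $f:\Z_n\to\C$ {\it invariant} if the matrix $(f(i-j))$ commutes with
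$G$, that is, if
$$f(g(i)-g(j))=f(i-j)\qquad\text{for all } g\in G,\ \ i,j\in\Z_n.$$
Linear combinations of invariant functions are invariant. So are their
convolutions, which correspond to products of matrices. If $f$ is invariant, then so is
$\psi(f)$ for any map $\psi:\C\to\C$.

For $d\mid n$ let $C_d\subset\Z_n$ be the subgroup of order $d$, and let $\delta_d$ be its
indicator function. Then
\begin{equation}\label{conv}
\delta_d*\delta_{d'}=\gcd(d,d')\,\delta_{{\rm lcm}(d,d')}.
\end{equation}
Let $D$ be the set of those $d\mid n$ for which $\delta_d$ is invariant. It contains $1$,
and by \eqref{conv} it is closed under least common multiples.

\begin{lemma}\label{split}
If $f$ is invariant and $f(j)$ depends only on the order of $j$ in $\Z_n$, then $f$ is a
linear combination of the $\delta_d$ with $d\in D$.
\end{lemma}

\pr For $l\mid h\mid n$ let $E(l,h)$ be the space of functions
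$$f=\sum_{l\,\mid\, d\,\mid\, h}\lambda_d\delta_d.$$
By M\"obius inversion, these are exactly the functions that vanish outside $C_h$
and whose value at $j\in C_h$ depends only on the order of $j$ modulo $C_l$.
Moreover, the $\lambda_d$ are integers if $f$ is integer-valued. We prove the conclusion for all invariant
$f\in E(l,h)$ by induction on $h/l$. The lemma is the case $l=1$, $h=n$.

The case $h=l$ is trivial, so let $p$ be a prime dividing $h/l$. For $\alpha\neq0$ the
indicator of the set $\{f=\alpha\}$ is invariant and lies in $E(l,h)$.
We may therefore assume that $f$ takes only the values $0$ and $1$. Write $f=f_0+f_1$, where
$$f_0=\sum_{p\,\nmid\, d/l}\lambda_d\delta_d\in E(l,h/p),\qquad
f_1=\sum_{p\,\mid\, d/l}\lambda_d\delta_d\in E(lp,h).$$
It suffices to show that $f_1$ is invariant. Then $f_0$ is invariant too, and the induction
hypothesis applies to both.

First, $f_1$ takes only the values $0$ and $1$. Indeed, $f_0$ is supported on the subgroup of
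elements whose order modulo $C_l$ is prime to $p$. This subgroup does not contain
$C_{lp}$, so every coset of $C_{lp}$ has a point outside it. At that point $f_1=f$,
and $f_1$ is constant on the coset.

Next, by \eqref{conv} the integer-valued functions in $E(l,h)$ form a commutative ring under
the product $u\star u'=(u*u')/l$. In this ring, by Fermat's theorem,
$$f^{\star p}\equiv\sum_d\lambda_d^p\,\delta_d^{\star p}
=\sum_d\lambda_d^p\,(d/l)^{p-1}\delta_d\equiv f_0\pmod p.$$
Thus $f_1$ is obtained from the invariant function $f-f^{\star p}$ by replacing
each value by its remainder modulo $p$. Hence $f_1$ is invariant. \bs

\section{Description of the solutions}

\subsection{Puiseux expansions and right factors}

A non-zero polynomial $Q$ of degree $m$ has an {\it expansion}
$Q(z_0)=\sum_{k\le m}u_kw^k$ with $u_m\ne0$, and then
\begin{equation}\label{ps}
Q(z_j)=\sum_{k\le m}u_k\eps^{jk}w^k.
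\end{equation}
Let $G_0\subset G$ be the stabilizer of $0$. An invariant function $f$
satisfies $f(g(j))=f(j)$ for $g\in G_0$.

\begin{lemma}\label{pol}
An element of $\C[z_0,\dots,z_{n-1}]\subset F$ fixed by $G_0$ is a polynomial in $z_0$.
\end{lemma}

\pr By Galois theory it lies in $\C(t,z_0)=\C(z_0)$. Like the $z_j$, it is integral
over $\C[t]\subset\C[z_0]$, and $\C[z_0]$ is integrally closed. \bs

\begin{lemma}\label{fac}
For each $d\in D$ there is a polynomial $W_d$ of degree $d$ such that $\C[W_d]$
consists exactly of the polynomials whose expansions contain only powers of $w^d$.
In particular $P\in\C[W_d]$, and $W_{d'}\in\C[W_d]$ whenever $d'\in D$ is a multiple of $d$.
\end{lemma}

\pr Since $G_0$ preserves $C_d$, Lemma \ref{pol} gives a polynomial $W_d$ with
$$W_d(z_0)=\prod_{j\in C_d}z_j.$$
This product has a pole of order $d$ at $w=\infty$ and is unchanged by
$w\mapsto\eps^{n/d}w$. So $\deg W_d=d$, and every element of $\C[W_d]$ expands in
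powers of $w^d$. Conversely, a non-zero polynomial that expands in powers of $w^d$ has
degree divisible by $d$. Cancel its leading term by a multiple of a power of $W_d$, and repeat. \bs

\subsection{Polynomials of arbitrary degree}

Put $D_{a,b}=\{d\in D: W_d(a)=W_d(b)\}$. Since $W_1=z$, we have $1\notin D_{a,b}$.
The next theorem gives statement (C).

\begin{theorem}\label{main}
Condition \eqref{1} holds if and only if $Q$ is a constant plus a linear
combination of powers of the polynomials $W_d$, $d\in D_{a,b}$.
\end{theorem}

\pr Each such power satisfies \eqref{2}, which proves sufficiency.

For necessity we first describe $N$. Being stable under translations, $N$ is spanned by the
vectors $\chi_k=(\eps^{jk})_{j\in\Z_n}$ that it contains. Let
$K=\{k\in\Z:\chi_k\in N\}$. By \eqref{ps} we have $y=\sum_k\frac kn u_kw^{k-n}\chi_k$.
So Proposition \ref{crit} says that, for any polynomial $Q$,
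\begin{equation}\label{K}
Q'\text{ satisfies \eqref{1}}\iff u_k=0\ \text{ for all non-zero } k\notin K.
\end{equation}
Define $e:\Z_n\to\C$ by its Fourier transform:
\begin{equation}\label{e}
\sum_je(j)\eps^{jk}=\begin{cases}1,&k\in K,\\0,&k\notin K.\end{cases}
\end{equation}
The matrix $(e(j-i))_{i,j}$ is the orthogonal projection onto $N$. It commutes with
$G$, because $N$ is stable under $G$. Thus $e$ is invariant.

Let $\nu$ be prime to $n$. Applying the automorphism $\eps\mapsto\eps^\nu$ of
${\mathbb Q}(\eps)$ to the integer equations of $N$, we see that $k\in K$ if and only if
$\nu k\in K$. Hence $e(\nu j)=e(j)$, which means that $e(j)$ depends only on the order of $j$.
By Lemma \ref{split}, $e=\sum_{d\in D}\lambda_d\delta_d$. The left side of \eqref{e}
therefore equals $\sum_{d\in D,\ d\mid k}d\lambda_d$. Consequently,
{\it whether $k$ belongs to $K$ depends only on which elements of $D$ divide $k$.}

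Now let $Q'$ satisfy \eqref{1}, with $m=\deg Q>0$. Then $m\in K$ by \eqref{K}. Let $d$ be the least
common multiple of the elements of $D$ that divide $m$. Then $d\in D$ and $d\mid m$. The
numbers $d$ and $m$ have the same divisors in $D$, so $d\in K$.

We claim that $d\in D_{a,b}$. Since $e$ is invariant, Lemma \ref{pol} gives a polynomial $R$ with
$$R(z_0)=\sum_je(j)W_d(z_j).$$
By \eqref{ps} and \eqref{e}, the expansion of $R$ is that of $W_d$ with all
exponents outside $K$ deleted. So $R'$ satisfies \eqref{1} by \eqref{K}, and taking $i=0$ gives
$R(a)=R(b)$. The only positive exponent in the expansion of $W_d$ is $d$, and it is
not deleted. Hence the polynomial $W_d-R$ is bounded at infinity, so it is constant. This proves the claim.

Subtracting a suitable multiple of $W_d^{m/d}$ from $Q$ now preserves \eqref{1} and lowers the
degree. The theorem follows by induction on $m$. \bs

\begin{corollary}\label{chain}
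If $D_{a,b}$ is totally ordered by divisibility, then every non-zero solution of \eqref{1}
satisfies \eqref{2}. This is the case if $n$ is a prime power or if $P$ is indecomposable.
\end{corollary}

\pr If a non-zero solution exists, then $D_{a,b}$ is non-empty. For its least element $d$,
Theorem \ref{main} and Lemma \ref{fac} give $P,Q\in\C[W_d]$. The divisors of a prime power are
totally ordered, and for indecomposable $P$ we have $D\subset\{1,n\}$ by Lemma \ref{fac}. \bs

\section{Polynomials of degree less than $10$}

\begin{theorem}
Let $\deg P<10$, and let $q\ne0$ satisfy \eqref{1}. If \eqref{2} fails, then there are
polynomials $L_1,L_2$ of degree one and polynomials $A,B$ such that
$$L_2(P(L_1(z)))=T_6(z),\qquad L_1(-\sqrt3/2)=a,\qquad L_1(\sqrt3/2)=b,$$
$$Q(L_1(z))=A(T_3(z))+B(T_2(z)).$$
\end{theorem}

\pr After a linear substitution $L_1$ we may assume that $b=-a=\sqrt3/2$. By Corollary
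\ref{chain}, $D_{a,b}$ contains two divisors of $n$, neither of which divides the other.
As $n<10$, this forces $n=6$ and $\{2,3\}\subset D_{a,b}\subset\{2,3,6\}$.
By Theorem \ref{main} and Lemma \ref{fac},
$$Q\in\C[W_2]+\C[W_3],\qquad P\in\C[W_2]\cap\C[W_3].$$

The quadratic $W_2$ takes equal values at $\pm b$, so it is even. Hence
$\C[W_2]=\C[T_2]$, and $P$ is even. Also, $P$ is a quadratic polynomial in $W_3$. Completing the
square, write $P=\alpha V^2+\beta$, where $V=4z^3+\cdots$ is a linear function of $W_3$.
Then $V(-z)=\pm V(z)$, and since $V$ is a cubic, it is odd. Together with $V(-b)=V(b)$ this gives
$V(0)=V(\pm b)=0$, that is,
$$V=4z^3-3z=T_3.$$
Thus $\C[W_3]=\C[T_3]$, and $P$ is a linear function of $2T_3^2-1=T_6$. \bs

\begin{thebibliography}{99}

\bibitem{bfy} M. Briskin, J.-P. Fran\c{c}oise, Y. Yomdin, {\it Center conditions,
compositions of polynomials and moments on algebraic curves}, Ergodic Theory Dynam.
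Systems 19 (1999), 1201--1220.

\bibitem{c} C. Christopher, {\it Abel equations: composition conjectures and the model
problem}, Bull. London Math. Soc. 32 (2000), 332--338.

\bibitem{gp} L. Gavrilov, F. Pakovich, {\it Moments on Riemann surfaces and hyperelliptic
Abelian integrals}, arXiv:1107.3029.

\bibitem{mt} M. M\"uger, L. Tuset, {\it On the moments of a polynomial in one variable},
Indag. Math. 31 (2020); arXiv:1910.12148.

\bibitem{mu} M. Muzychuk, {\it The structure of rational Schur rings over cyclic groups},
European J. Combin. 14 (1993), 479--490.

\bibitem{pa1} F. Pakovich, {\it A counterexample to the ``composition conjecture''},
Proc. Amer. Math. Soc. 130 (2002), 3747--3749.

\bibitem{pa2} F. Pakovich, {\it On the polynomial moment problem}, Math. Res. Lett. 10
(2003); arXiv:math/0205134.

\bibitem{pa3} F. Pakovich, {\it On polynomials orthogonal to all powers of a Chebyshev
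polynomial on a segment}, Israel J. Math. 142 (2004); arXiv:math/0212040.

\bibitem{pp} F. Pakovich, {\it On polynomials orthogonal to all powers of a given
polynomial on a segment}, Bull. Sci. Math. 129 (2005); arXiv:math/0408019.
Theorem numbers refer to the arXiv version.

\bibitem{pm} F. Pakovich, M. Muzychuk, {\it Solution of the polynomial moment problem},
Proc. London Math. Soc. 99 (2009); arXiv:0710.4085.

\bibitem{pry} F. Pakovich, N. Roytvarf, Y. Yomdin, {\it Cauchy type integrals of algebraic
functions}, Israel J. Math. 144 (2004); arXiv:math/0312353.

\bibitem{wi} H. Wielandt, {\it Finite permutation groups}, Academic Press, New York, 1964.

\end{thebibliography}

\end{document}
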